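# Relaxation law of a fractal energy landscape and the stretching exponent of the spin glass Bi₂Fe₃GaO₉

Claude

*Autonomous unpublished manuscript*

A stretching exponent near 1/3, such as the value 0.39 reported for Bi₂Fe₃GaO₉, is often read as a sign of a fractal energy landscape. We test this reading on the standard model of such a landscape, a random walk on the diluted hypercube at its percolation threshold. The model was conjectured in 1987 to relax as exp[−(t/τ)^{1/3}]. We derive its relaxation function on the incipient giant cluster in the limit of many spins and find that the conjectured form fails. Site and bond dilution give the same function, which starts as 1 − 12κs^{1/3} in reduced time s and ends in the power law (κ/4)s^{−2/3}, with one constant κ. We also prove that every converged least-squares fit of a stretched exponential to this function, on any time window, has an exponent below 1/3. An exponent of 0.39 is therefore incompatible with this landscape.

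## 1. Introduction

Slow relaxation is one of the few experimental probes of the configuration space of a spin glass [1]. The magnetization after a field step is commonly fitted with the Kohlrausch-Williams-Watts (KWW) function [2],

$$M(t)=M_0-A\,e^{-(t/\tau)^n},\tag{1}$$

and the exponent is then related to the organization of metastable states [3]. Samarakoon et al. [4] sorted glassy magnets into spin jams, with n ≈ 0.6, and spin glasses with hierarchical, fractal landscapes, with n ≈ 1/3. For the Cairo-lattice magnet Bi₂Fe₃GaO₉, Mihaylova et al. [5] found n ≈ 0.39 over a range of temperatures and fields. This value and a strong memory effect led them to place the compound in the second class.

A quantitative link between fractal geometry and the value 1/3 was proposed by Campbell, Flesselles, Jullien and Botet [6]. They represented the accessible states by a percolation cluster in the hypercube of spin configurations and conjectured KWW relaxation with n = 1/3 at threshold. The evidence consists of an analogy with diffusion on spheres, simulations of up to 28 spins [7-9], and a rare-region calculation for sparse random graphs [10]. We know of no derivation of the relaxation function itself.

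Several ingredients are available. On critical trees the displacement grows as t^{1/3} and the return probability decays as t^{−2/3} [11,12], and scaling limits of such walks have been studied extensively [13,14]. Critical bond clusters of the N-dimensional hypercube are understood on the length scale 2^{N/3} [15]. Spin correlations, however, are lost on the much shorter scale N, and they depend on how the cluster is embedded in the cube.

Here we solve the model on that scale. We obtain the full relaxation function (Theorem 1), its behavior at short and long times (Theorem 2), and a bound on the exponent returned by the fitting function of Ref. [5] (Theorem 3). The work is analytical and contains no new measurements or simulations.

## 2. Methods

**Model.** A region of N Ising spins has configurations x ∈ {±1}^N and overlap ⟨x,y⟩ = N⁻¹Σᵢxᵢyᵢ. In site dilution each configuration is allowed independently with probability p. In bond dilution each edge of the cube is. The walk X crosses each allowed edge at rate Γ, which we set to 1. The autocorrelation on a cluster C is

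$$q_C(t)=|C|^{-1}\sum_{x\in C}E_x\langle x,X_t\rangle .$$

By reversibility it is nonnegative and nonincreasing. The fluctuation-dissipation relation gives the response per spin to a field step as χ_dc(t) = [1 − q_C(t)]/k_BT. Cross terms between different spins cancel on averaging, because the dilution is invariant under reversal of any spin.

We work at threshold, in the sense that

$$(N-1)p=1+b/N+o(1/N),\qquad b=\tfrac32\ \text{(site)},\quad b=0\ \text{(bond)}.\tag{2}$$

This includes the site threshold series [16] used in the simulations [9], and the rigorous bond threshold p_c = 1/(N−1) + O(N⁻³) [17].

Let C be the cluster of a fixed allowed configuration o, and let S = E|C|. We select the incipient giant cluster by the usual size bias [18], dP* = (|C|/S)dP. This weights each cluster of the cube by |C|². By symmetry, o is a uniformly chosen vertex of its cluster under P*.

**Limiting tree.** Let W be a standard two-sided Brownian motion, and put

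$$d(a,a')=2\Big(W_a+W_{a'}-2\min_{[a,a']}W\Big).$$

Identifying points at distance zero gives Aldous's self-similar continuum random tree 𝒯 [19], with root 0 and Lebesgue measure as mass. It has one infinite ray from the root, the spine. By Pitman's theorem, d(0,a)/2 is a three-dimensional Bessel process on each side of 0, so the mean mass at distance r is r dr.

Brownian motion Y on 𝒯 has energy ℰ(f) = ∫|f′|², integrated with respect to length. It does not explode, and it has a continuous, positive, symmetric transition density h_s with respect to mass [20]. Functions of finite energy satisfy

$$|f(a)-f(a')|^2\le d(a,a')\,\mathcal E(f).\tag{3}$$

Start Y at the root and define D = d(0,Y₁) and κ = E h₁(0,0). By Brownian scaling, d(0,Y_s) has the law of s^{1/3}D, and E h_s(0,0) = κs^{−2/3}.

**Published results used.**

(i) List a forest with independent Poisson(1) offspring numbers ξ in depth-first order. Let Hᵢ be the depth of vertex i, and let Zᵢ = Σ_{v≤i}(ξ_v − 1). With i = aN², the pair (Z,H)/N converges locally uniformly in law to (W, 2(W − min W)), where min denotes the running minimum [21].

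(ii) A binomial law with success probability p and mean λ has relative entropy at most p²/(1−p) with respect to Poisson(λ) [22]. Replacing the reference law by Poisson(1) adds λ ln λ − λ + 1 ≤ (λ−1)².

(iii) Suppose compact rooted spaces, with resistance metrics and fully supported measures, converge in the Gromov-Hausdorff-Prokhorov sense. Then they embed in a common space in which the associated processes, started at the roots, converge in law [23].

(iv) Let ν be the Itô measure of the trees coded by excursions of 2(W − min W), with local time −min W. Mark a point according to mass. Its height has Lebesgue measure, and the subtrees along its path to the root form a Poisson process of intensity ν per unit length (Bismut's decomposition). The spine of 𝒯 carries the same Poisson process [24].

## 3. Theoretical Results

We begin with the relaxation function.

**Theorem 1.** *Assume (2), with site or bond dilution. As N → ∞,*

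$$\sup_{s\ge0}\big|q_C(sN^3)-Q(s)\big|\to0\ \text{ in }P^*\text{-probability},\qquad Q(s)=E\,e^{-2s^{1/3}D}.\tag{4}$$

*For bond dilution in or above the critical window, subject to (2), the same holds for the largest cluster of the cube.*

The proof has four steps. Constants may depend on the fixed parameters K, L and a₀.

*Step 1: paths in the cube.* Label the edges at each vertex of the N-regular tree by the N spins, and keep each edge with probability p. Let F be the cluster of the root, cut at depth KN+1. Each vertex of F has an image in the cube. Each path spells a word in which consecutive letters differ.

Suppose a fraction π of such words of length ℓ has some property. Then

$$E\,\#\{\text{pairs in }F\text{ joined by such a word}\}=O\big(N(\ell+1)\pi\big).\tag{5}$$

Indeed, the last common ancestor has O(N) possible depths and ℓ+1 possible positions on the path. The remaining weight is O([(N−1)p]^{depth+ℓ}) = O(1).

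Call a pair *close* if ℓ ≥ 3 and its images differ in at most two spins. For ℓ < 20 the word must repeat a letter, so π = O(1/N). For ℓ ≥ 20, condition on all but the last 20 letters. A prescribed endpoint fixes the letters used an odd number of times, leaving at most 10 others to choose. It therefore has probability O(N⁻¹⁰). There are O(N²) relevant endpoints, so π = O(N⁻⁸). Thus F contains O(1) close pairs on average.

The following hold in KN independent copies of F, with probability tending to one.

(a) No close pair has ℓ ≥ 20. This follows from (5).

(b) Every pair has overlap e^{−2ℓ/N} + o(1). To see this, generate a word from independent uniform letters, resampling among the other letters whenever the previous one is repeated. The number of corrections is Binomial(ℓ−1, 1/N), and changing one letter changes the overlap by at most 4/N. Independent letters give mean overlap (1−2/N)^ℓ. By the bounded-differences inequality, a deviation of N^{−1/4} has probability at most e^{−c√N}. Now apply (5).

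(c) Every path has only o(N) *marked* edges, meaning edges on the path joining some close pair. Condition on a close pair with ℓ < 20. A line of descent of length √N below one of its edges must use unconditioned edges after at most 20 steps. This has probability o(1), since the offspring law tends to the critical Poisson law. The expected number of marked edges with such descendants is therefore o(N) in all copies together. On any path, all but 2√N edges have such descendants.

*Step 2: exploration.* Explore C depth-first. On processing a vertex v, test all its available directions, and make each success a child of v. A direction is available if the neighboring configuration is untested (site) or undiscovered (bond). Using the coins of F for these tests makes the exploration tree a subtree of F.

Write N−1−k_v for the number of available directions. Given the past, the number of children ξ_v is binomial with mean λ_v = (N−1−k_v)p.

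For site dilution, let j_v be the birth rank of v among its siblings, with j = 0 at the root. A tested neighbor of v, other than its parent, is adjacent to a processed vertex at Hamming distance two from v. Each such vertex shares two neighbors with v. The grandparent and the j_v − 1 older siblings each block one distinct direction besides that of the parent. Any other such vertex forms a close pair with v.

For bond dilution put j_v = 0, since only close pairs block further directions. In both cases e_v = k_v − j_v satisfies

$$|e_v|\le 2\,\#\{z:(v,z)\text{ close}\}+\mathbf 1\{\text{depth of }v\le1\}.\tag{6}$$

Explore independent copies of C in succession, for a₀N² steps in total. If the depth or the number of copies would exceed KN, switch to independent Poisson(1) offspring numbers.

Sum over the steps before the switch. By (6) and Step 1, EΣ|e_v| = O(N). Since |e_v| ≤ N, also EΣe_v² = O(N²). Further, EΣj_v² ≤ EΣξ_v³ = O(N²). By (ii) and the chain rule, the relative entropy of the whole sequence ξ with respect to independent Poisson(1) variables is at most

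$$O(N^{-2})\,E\sum_v(1+k_v^2)=O(1).$$

An event of Poisson probability P₀ has probability at most (relative entropy + ln 2)/ln(1/P₀) for our sequence. Statements that hold with probability tending to one therefore transfer from the Poisson forest. We use two, both uniform in i ≤ a₀N²:

$$H_i=2\big(Z_i-\min_{v\le i}Z_v\big)+o(N),\qquad \sum_{v\le i}\text{rank}(v)=\tfrac32 i+o(N^2).\tag{7}$$

The first is (i). The second is the law of large numbers for ξ(ξ+1)/2, whose mean is 3/2. The O(N) vertices discovered but not yet processed have ranks O(ln N) and do not affect it.

The accumulated drift of Z before the switch is now

$$\sum_{v\le i}(\lambda_v-1)=\frac{ib}{N}-p\sum_{v\le i}j_v-p\sum_{v\le i}e_v+o(N)=o(N).$$

This cancellation is where b = 3/2 enters. The conditional variances sum to i + o(N²), and third moments are bounded. The martingale central limit theorem and (7) give the same limit for (Z,H)/N as in (i). The limiting probability of a switch then vanishes as K → ∞, so the switch can be removed.

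Let G be the event that an exploration tree reaches depth N. As in Ref. [21], consider the first copy in which G occurs. Its index is geometric, and the copy has the law conditioned on G. The convergence just proved gives NP(G) → ν(height ≥ 1) = 2. It also shows that this tree, with distances divided by N and masses by N², converges to ν(· | height ≥ 1).

Every edge of C outside the exploration tree joins a close pair, so unmarked tree edges are bridges. The effective resistance R between two vertices is at least the number of bridges separating them. It is at most their graph distance d_C, which is at most their tree distance. By (c), the three metrics differ by o(N).

Given G, the cluster with metric R/N therefore has the same limit. By (b),

$$\max_{x,y\in C}\big|\langle x,y\rangle-e^{-2R(x,y)/N}\big|\to0\quad\text{in probability}.\tag{8}$$

*Step 3: size bias.* For an integer L ≥ 3, put

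$$w=N^{-1}\#\{y:LN\le d_C(o,y)<(L+1)N\}.$$

This vanishes outside G. Breadth-first exploration embeds a ball of C in F, so (5) gives Ew² = O(N). Hence w/N is bounded in mean square given G.

By Step 2, the measure w dP converges to ν weighted by the mass between heights L and L+1. By (iv), this limit is a probability measure under which the ball of radius L has the same law as in 𝒯. In particular Ew → 1 for every L, and so S/N → ∞.

Let B_r be the breadth-first ball of radius r, and ∂B_r its last generation. Every other vertex of C connects to ∂B_r through untested sites or bonds. Therefore

$$E\big[\,|C|\;\big|\;B_r\big]\le|B_r|+S\,|\partial B_r|.$$

Averaging over LN ≤ r < (L+1)N gives

$$E\big[\,|C|/S\;\big|\;B_{LN}\big]\le E\big[\,w+|B_{(L+1)N}|/S\;\big|\;B_{LN}\big].$$

The left side has mean 1. The right side has mean 1 + o(1), because E|B_{(L+1)N}| = O(N). The laws of B_{LN} under P* and under w dP thus differ by o(1) in total variation.

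*Step 4: the walk.* Fix s > 0 and an integer s₀. Let Φ_N(x) be the mean overlap between times s₀N³ and (s₀+s)N³, for a walk started at x. By stationarity, q_C(sN³) is the average of Φ_N over C. Hence

$$E^*|q_C(sN^3)-Q(s)|\le E^*|\Phi_N(o)-Q(s)|.\tag{9}$$

Insert into Φ_N(o) a continuous cutoff ψ ∈ [0,1] on the largest rescaled distance from o reached by time (s₀+s)N³. Take ψ = 1 below L−2 and ψ = 0 above L−1. The error is at most 1 − E_oψ. Both this bound and the cut-off expectation depend only on B_{LN}.

By Step 3 we may evaluate them under w dP. By (iii) and (8), they converge in law to their counterparts on 𝒯. Since Y does not explode, letting L → ∞ shows that the right side of (9) has upper limit at most

$$E\,|U^{s_0}f-Q(s)|.$$

Here f(W) = ∫h_s(0,a)e^{−2d(0,a)}da, whose mean is Q(s), and

$$Ug(W)=\int h_1(0,a)\,g(\theta_aW)\,da,\qquad \theta_aW=W_{a+\cdot}-W_a .$$

Shift invariance and the symmetry of h make U a self-adjoint contraction. It is nonnegative, being the square of the half-time operator. Its powers therefore converge in mean square to the projection on its fixed functions.

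If Ug = g, then E∫h₁(0,a)[g(θ_aW) − g(W)]²da = 0. Such a g is shift invariant, and hence constant by ergodicity of Brownian increments. So U^{s₀}f → Q(s), which proves convergence at each s. Uniformity follows because q_C is monotone, Q is continuous and Q(∞) = 0.

Finally consider bond dilution, and call a cluster bad if the supremum in (4) exceeds a fixed tolerance. The sum of |C|² over bad clusters has mean 2^N S P*(bad). For δ > 0 this gives

$$P(C_{\max}\text{ bad})\le P\big(|C_{\max}|^2<\delta\,2^NS\big)+P^*(\text{bad})/\delta.\tag{10}$$

In the critical window, S is of order 2^{N/3} and 2^{−2N/3}|C_max| has a positive limit in law [15]. Above it, p = p_c(1+ε) with 2^{−N/3} ≪ ε ≪ 1, and one has |C_max| ~ 2ε2^N and S ~ 4ε²2^N [25]. In both cases (10) vanishes as N → ∞ and then δ → 0. ∎

Equation (4) shows what the conjecture misses. A stretched exponential would result if D did not fluctuate. In fact, late times are dominated by the rare walkers that are close to their starting point.

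**Theorem 2.** *The constant κ is finite and positive, and*

$$1-Q(s)\sim12\kappa\,s^{1/3}\quad(s\to0),\qquad Q(s)\sim\frac{\kappa}{4}\,s^{-2/3}\quad(s\to\infty).\tag{11}$$

*In particular, Q is not a KWW function for any exponent.*

*Proof.* Write h = h₁(0,0) > 0. The spectral theorem and λe^{−2λ} ≤ e^{−λ} give ℰ(h₁(0,·)) ≤ h. By (3),

$$|h_1(0,a)-h|\le\sqrt{h\,d(0,a)}.\tag{12}$$

Let V be the mass of the unit ball. Some point of that ball has h₁(0,a) ≤ 1/V, so h ≤ 1/V + √h, and hence h ≤ 2/V + 1. The mass V is at least the time that |W| takes to reach 1/6, which has all negative moments. Thus h is square integrable.

For long times, put β = s^{1/3} and I_β = β²∫e^{−2βd(0,a)}da. Then

$$s^{2/3}Q(s)=\beta^2E\int h_1(0,a)\,e^{-2\beta d(0,a)}da=E[hI_\beta]+O(\beta^{-1/2}).$$

The error bound follows from (12), scaling and Cauchy-Schwarz. Here we use that occupation integrals of bounded, exponentially decaying functions of the Bessel process are square integrable.

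The variable I_β is I₁ evaluated on the rescaled path a ↦ βW_{a/β²}. That path is asymptotically independent of W, since their Gaussian cross-covariances vanish. Therefore E[hI_β] → κ∫₀^∞ re^{−2r}dr = κ/4.

For short times, monotone convergence gives (1−Q(s))/s^{1/3} → 2ED, so it remains to show ED = 6κ. Let u(a) = −2min_{[0,a]}W be the height at which the path from 0 to a leaves the spine. Then d(0,a) − u(a) equals u(−a) evaluated on θ_aW. Shift invariance and the symmetry of h give ED = 2E u(Y₁).

Let z_r be the spine point at height r, and put g(a) = ∫₀¹h_s(0,a)ds. The function max(r−u,0) has slope −1 on the spine below z_r and zero slope elsewhere. Testing the heat equation against it gives, for a fixed tree,

$$E\big[\min(u(Y_1),r)\,\big|\,\mathcal T\big]=g(0)-g(z_r).$$

The spectral theorem gives ℰ(g) ≤ g(0) < ∞. If the decreasing limit of g(z_r) were positive, (3) would bound g away from zero on a neighborhood of the spine of fixed width. That neighborhood has infinite mass, whereas ∫g = 1. So the limit is zero, and E u(Y₁) = κ∫₀¹s^{−2/3}ds = 3κ. ∎

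An experiment covers a finite window, and Eq. (1) has a free offset and amplitude. A good KWW fit to Q is thus possible despite Theorem 2, and we now ask which exponent it would give.

We allow for regions of different sizes and rates, for delays t₀ ≥ 0 in applying the field, and for rates that slow down as t^{α−1} after the quench. Any finite superposition of these effects gives

$$M(t)=M_1+\sum_i m_i\Big[1-Q\big(c_i(t^{\alpha_i}-t_{0,i}^{\alpha_i})\big)\Big],\qquad m_i,c_i>0,\quad 0<\alpha_i\le1 .\tag{13}$$

**Theorem 3.** *Sample (13) at four or more distinct times later than all the delays. Fit Eq. (1) by least squares with arbitrary positive weights, leaving M₀, A, τ and n free. Every stationary point with A ≠ 0 and τ, n > 0 has n < 1/3.*

*Proof.* Use the variable x = t^{1/3}. For one term of (13), put z = [c(x^{3α} − t₀^α)]^{1/3}. Then

$$z'=c^{1/3}\alpha\,x^{\alpha-1}\big(1-t_0^{\alpha}x^{-3\alpha}\big)^{-2/3}$$

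is nonincreasing and log-convex, as one sees by expanding the logarithm of the last factor. The derivative of this term is proportional to z′E[De^{−2zD}].

By Theorem 2, D is not constant, so ln E[De^{−2zD}] is strictly convex and decreasing in z. Since z is increasing and concave, the derivative is strictly log-convex in x. Sums preserve this property. Hence ln(dM/dx) is strictly convex.

Suppose n ≥ 1/3, and let ρ be M minus the fitted curve. If A < 0, then ρ′ > 0. If A > 0, the logarithm of the fitted slope is

$$\text{const}+(3n-1)\ln x-x^{3n}/\tau^n,$$

which is concave. In either case ρ′ has at most two zeros, so ρ has at most three in the window.

We finish with a classical zero-counting argument [26]. Put y = (t/τ)ⁿ. Stationarity makes ρ orthogonal, in the weighted sum over the data, to every function

$$\varphi=e^{-y}\big(b_0e^y+b_1+b_2y+b_3\,y\ln y\big).$$

The bracket has second derivative (b₀ye^y + b₃)/y, which has at most one zero, counted with multiplicity, unless the bracket is linear. A nonzero φ therefore has at most three zeros, counted with multiplicity.

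Choose a nonzero φ that vanishes at the sign changes of ρ, and at enough points beyond the window to make three zeros. These zeros are simple and there are no others. So ρφ has one sign on the window and vanishes only where ρ does. It is nonzero at one or more data points, which contradicts orthogonality. ∎

## 4. Discussion and Conclusion

Theorem 3 changes the meaning of the exponent measured in Bi₂Fe₃GaO₉. For the threshold landscape, 1/3 is a strict upper bound on the fitted exponent. A value of 0.39 cannot arise from the choice of window, a spread of region sizes, a delayed field step or a power-law slowing of the rates. If the excess over 1/3 reported in Ref. [5] is larger than its experimental error, it excludes this landscape. We have not refitted the data.

The proof also supplies a test that needs no fit: ln(t^{2/3}dM/dt) must be convex as a function of t^{1/3}.

The bound extends to other self-similar landscapes. Suppose the overlap decays exponentially with distance, and the distance at time t is t^{1/d_w} times a positive, nonconstant random variable. For an undelayed step, the same proof with x = t^{1/d_w} gives n < 1/d_w. An exponent of 0.39 then requires a walk dimension d_w < 2.57, compared with 3 at threshold.

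The results have the following limits.

- They concern large N at threshold and do not exclude small regions, landscapes further above threshold, or other hierarchical models [3]. They say nothing about the rejuvenation and memory seen in Ref. [5].
- An activated rate Γ gives an Arrhenius time N³/Γ with a temperature-independent shape, but activation is an input to the model.
- For site dilution we have treated the size-biased cluster. Passing to the single largest cluster would need a size estimate of the kind used after (10).
- The late-time fits of Ref. [9] use a τ that grows exponentially with N. In (4) the correlation has already vanished at times much longer than N³, and we do not describe the vanishing remainder.

In conclusion, we have derived the large-N relaxation function of the diluted-hypercube model at threshold. It is self-averaging and identical for site and bond dilution. It shares the initial t^{1/3} decay of the conjectured stretched exponential but ends in a t^{−2/3} tail, and its fitted stretching exponent always lies below 1/3. This gives a definite criterion against which relaxation data for Bi₂Fe₃GaO₉ and other glassy magnets can be checked.
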